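# A direct proof of the Gutzwiller trace formula on stationary spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strohmaier and Zelditch proved a trace formula for the Killing flow on the solutions of the wave equation on a spatially compact stationary spacetime. We give a short proof in full generality, including the Conley–Zehnder phase, the singularity at time zero and the sharp Weyl law. The trace formula is derived from energy and elliptic estimates, ordinary differential equations and stationary phase. We use no pseudodifferential or Fourier integral operators and no earlier wave trace formula.

## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a connected, oriented, time-oriented, globally hyperbolic spacetime of dimension $n=d+1\ge2$. Assume it has a compact Cauchy surface and a complete timelike Killing field $Z$. Let $\Box=-\operatorname{div}\nabla+V$, where $V$ is smooth and real and $ZV=0$. No positivity is assumed.

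Flowing out a smooth spacelike Cauchy surface $\Sigma$ gives
$$M=\mathbb R\times\Sigma,\qquad Z=\partial_t,\qquad g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).$$
The coefficients do not depend on $t$, and $|\beta|<N$. Norms are taken with respect to $h$. Put $H_\pm(x,\xi)=\pm N|\xi|-\beta\cdot\xi$, so that $H_-<0<H_+$ for $\xi\neq0$. For $\zeta=\xi_0\,dt+\xi$ we have
$$N^2g^{-1}(\zeta,\zeta)=-(\xi_0+H_+)(\xi_0+H_-).\tag{1}$$
Write $H=H_+$ and $S=\{H=1\}$, and let $\Phi^t$ be the Hamilton flow of $H$ on $T^*\Sigma\setminus0$. We write $z=(y,\eta)$, $rz=(y,r\eta)$ and $\Phi^tz=(q_t,p_t)$.

By (1), the curves $t\mapsto(t,q_t)$ are the null geodesics. Thus $T^*\Sigma\setminus0$ is the space of scaled future-directed null geodesics, $S$ is the space of unparametrised ones, and $\Phi^t$ is pull-back by the Killing flow. Let $\mathcal P$ be the set of nonzero periods of $\Phi^t$ on $S$. An orbit $\gamma$ of period $T$ has a primitive period $T_\gamma^\#>0$ and a linear Poincaré map $P_\gamma$. It is *nondegenerate* if $\det(I-P_\gamma)\ne0$.

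**The Conley–Zehnder index** [CZ, SaZ, G]. Take a path of real symplectic matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ from $I$ to a matrix without eigenvalue $1$. It can be prolonged, through symplectic matrices without eigenvalue $1$, to
$$-I\qquad\text{or}\qquad\operatorname{diag}(2,-1,\dots,-1,\tfrac12,-1,\dots,-1).$$
Its index is $1/\pi$ times the increment of $\arg\det(A+iB)$ along the prolonged path. The flow of $\frac12(y^2+\eta^2)$ for a short positive time has index $1$. The definition is often written with the rotation function in place of $\det(A+iB)$. The two agree on the unitary group and are real on diagonal matrices, so the polar retraction shows that they give the same integer.

The index $m_\gamma$ of a nondegenerate orbit is the index of the linearised flow on $\ker(\xi\cdot dx)\subset TS$ from time $0$ to time $T$. As usual, it is taken in a periodic symplectic frame whose last $d-1$ vectors are tangent to the fibres. It does not depend on the choice of such a frame or on the starting point.

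**The trace.** Topologise $\ker\Box$ by the Cauchy data $(u,\partial_tu)|_{t=0}\in H^1\oplus L^2$. Let $D_Z=-iZ$, and let $U(t)=e^{itD_Z}$ be time translation on $\ker\Box$. For $\rho\in C_c^\infty(\mathbb R)$ put $U_\rho=\int\rho(t)U(t)\,dt$. The trace $\tau(t)=\operatorname{Tr}U(t)$ is defined by $\langle\tau,\rho\rangle=\operatorname{Tr}U_\rho$.

### 1.2 The theorem

**Theorem** (Strohmaier–Zelditch [SZ]).

**(a)** *Each $U_\rho$ is trace class, $\tau$ is a distribution, and $\operatorname{sing\,supp}\tau\subset\{0\}\cup\mathcal P$.*

**(b)** *Let $T\in\mathcal P$, and suppose the fixed points of $\Phi^T$ in $S$ form finitely many nondegenerate orbits $\gamma$. Then $\tau-2\operatorname{Re}\sum_\gamma e_\gamma$ is smooth near $T$, where*
$$e_\gamma(t)=\frac1{2\pi}\int_0^\infty e^{-i\lambda(t-T)}b_\gamma(\lambda)\,d\lambda$$
*is a Lagrangian distribution with classical symbol*
$$b_\gamma\sim\sum_{j\ge0}b_{\gamma,j}\lambda^{-j},\qquad b_{\gamma,0}=\frac{e^{-i\pi m_\gamma/2}\,T^\#_\gamma}{|\det(I-P_\gamma)|^{1/2}}.$$
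*In particular $e_\gamma(t)\sim\frac{1}{2\pi i}\,b_{\gamma,0}\,(t-T-i0)^{-1}+\cdots$.*

**(c)** *Let $\mu_k(t)=\frac12\int e^{-it\lambda}|\lambda|^{k-1}d\lambda$, with the integrand cut off near $\lambda=0$ if $k\le0$. Near $t=0$,*
$$\tau\sim2\sum_{j\ge0}c_j\,\mu_{d-j},\qquad c_0=(2\pi)^{-d}\,d\,\operatorname{Vol}\{H\le1\}.$$

**(d)** *The spectrum of $D_Z$ on $\ker\Box$ is discrete, and all but finitely many eigenvalues $\lambda_j$ are real. Counting with algebraic multiplicity,*
$$\#\{j:0\le\lambda_j\le\lambda\}=(2\pi)^{-d}\operatorname{Vol}\{H\le1\}\,\lambda^d+O(\lambda^{d-1}).$$

Part (b) is the main result, Theorem 1.4, of [SZ]. Parts (a), (c) and (d) contain its Proposition 1.2, Theorem 1.3 and Corollary 1.5. Two conventions need comment.

* The authors of [SZ] use the opposite covector. Their Hamiltonian is $H\circ R$ and their flow is $R\Phi^{-t}R$, where $R(x,\xi)=(x,-\xi)$. Periods, volumes and $\det(I-P_\gamma)$ are unchanged. So is $m_\gamma$, since time reversal and conjugation by $R$ each reverse its sign.
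* The leading term in (b) is printed in [SZ] with $+i0$. Replacing $e_\gamma$ by $\overline{e_\gamma}$ gives exactly that form, with $2-m_\gamma$ in place of $m_\gamma$. With the usual normalisation of the index, the sign must be $-i0$. For example, on the flat cylinder of circumference $L$ there are two orbits of period $L$, both of index $0$, and $\tau=2L\sum_k\delta(t-kL)$. The sign $+i0$ would give $-2L\,\delta(t-L)$.

### 1.3 Earlier proofs

The proof in [SZ] uses the Duistermaat–Hörmander description of the causal propagator as a global Fourier integral operator [DH]. It then uses the clean composition calculus and the half-density and Maslov bundle computations of Duistermaat and Guillemin [DG]. The index is identified through work of Robbins [Ro] and Meinrenken [M], and the spectral statements use Pontryagin spaces. Islam [I] and McCormick [Mc] extend this framework to Dirac operators and Kaluza–Klein spacetimes. In [SZ2] the singularity at $t=0$ is treated with the Hadamard expansion. I know of no earlier proof of (b) without the global calculus.

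For a self-adjoint Hamiltonian, the formula goes back to Gutzwiller [Gu], Colin de Verdière [CdV], Chazarain [Ch] and [DG]. Sjöstrand and Zworski [SjZ] gave a proof by quantum monodromy. The most elementary proof I know is that of Combescure, Ralston and Robert [CRR], for semiclassical operators on $\mathbb R^d$. It uses pseudodifferential functional calculus, the metaplectic propagation theorem for coherent states, and row and column reduction of a Hessian of size $3d+1$. Eskin and Ralston [ER] used Gaussian beams to compute wave trace singularities for polygonal rays in a disc. These results do not apply directly here, because the eigenvalue problem for $D_Z$ is a quadratic operator pencil with possibly indefinite energy.

### 1.4 What is new

The contribution is the proof. The idea of using Gaussian beams comes from [CRR, ER], and that of a global complex phase from [LSV]. Three observations remove the remaining machinery.

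1. **The pencil need not be diagonalised.** The sum of the diagonal entries of $U(t)$ solves one scalar Cauchy problem. The trace is *exactly* a phase space integral of solutions with Gaussian data, each evaluated at its starting point (Lemma 1).
2. **The Hessian comes already factored.** Invariance of $\xi\cdot dx$ gives the differential (11) of the phase. This shows the critical set at once, and it writes the transverse Hessian as a block triangular matrix times, essentially, $P_\gamma-I$.
3. **The index comes from its definition.** The amplitude contains the determinant whose winding defines $m_\gamma$, so the phase has to be checked only for diagonal matrices (Lemma 4).

Parts (a) and (b) are proved in Sections 2–5, with no spectral theory. Parts (c) and (d) follow in Section 6 from the same oscillatory integral.

### 1.5 Tools

We use elliptic regularity, Rellich's lemma and Borel's lemma. We use that an operator with smooth kernel on $\Sigma$ is trace class on every Sobolev space, with trace the integral of the kernel over the diagonal. In Section 6 only, we use Lidskii's theorem that the trace is the sum of the eigenvalues. The other inputs are the following.

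**(E)** *Energy estimate* [H, §23.2]. The Cauchy problem for $\Box$ is well posed, and $U(t)$ is a strongly continuous group on $\mathcal H^s=H^{s+1}(\Sigma)\oplus H^s(\Sigma)$ for every real $s$.

**(N)** *Nonstationary phase* [H, Theorem 7.7.1]. If $\operatorname{Im}f\ge0$, and $|f'|^2+\operatorname{Im}f>0$ on the compact support of $a$, then $\int ae^{i\lambda f}=O(\lambda^{-\infty})$.

**(S)** *Stationary phase* [H, Theorem 7.7.5]. Suppose $\operatorname{Im}f\ge0$, $f(x_0)$ is real, $f'(x_0)=0$, and the quadratic part $Q$ of $f$ at $x_0\in\mathbb R^k$ is nondegenerate. For $a$ supported near $x_0$,
$$\int ae^{i\lambda f}\sim(2\pi/\lambda)^{k/2}e^{i\lambda f(x_0)}\,\mathcal G(Q)\sum_{j\ge0}(i\lambda)^{-j}\ell_j,\qquad\mathcal G(Q)=\det(Q''/i)^{-1/2}.$$
Here $\ell_0=a(x_0)$. Each $\ell_j$ is a universal real polynomial in the derivatives of $a$ and $f$ at $x_0$ and the entries of $(Q'')^{-1}$. The branch $\mathcal G$ is continuous on nondegenerate forms with $\operatorname{Im}Q\ge0$, and is positive when $Q/i$ is real and positive definite.

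Both (N) and (S) hold uniformly in compact smooth families.

The function $\mathcal G$ is multiplicative under direct sums and invariant under real substitutions of determinant one. In two variables $(\sigma,t)$ we have $\mathcal G(c\sigma t)=1/|c|$ for real $c\ne0$. Hence, if $R(t,w)$ is a quadratic form with $\operatorname{Im}R\ge0$ and $R(0,\cdot)$ nondegenerate, then $c\sigma t+R$ is nondegenerate and
$$\mathcal G\big(c\sigma t+R(t,w)\big)=|c|^{-1}\,\mathcal G\big(R(0,\cdot)\big).\tag{2}$$
To see this, substitute $(\sigma,t)\mapsto(\sigma/\varepsilon,\varepsilon t)$ and let $\varepsilon\to0$. The variables $w$ may be absent. Empty determinants equal $1$ throughout.

## 2. The trace as an integral over phase space

By (1), the equation $\Box u=0$ reads
$$\partial_t^2u=L_1\partial_tu+L_2u,$$
with real differential operators $L_1,L_2$ on $\Sigma$. Here $L_1$ is $2\beta\cdot\partial_x$ plus a function. The operator $L_2$ has principal part $(N^2h^{ij}-\beta^i\beta^j)\partial_i\partial_j$, so it is elliptic.

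The generator of $U(t)$ is $G(v_1,v_2)=(v_2,L_2v_1+L_1v_2)$. By elliptic regularity, $v,Gv\in\mathcal H^s$ implies $v\in\mathcal H^{s+1}$, and
$$\|v\|_{s+1}\le C_s(\|Gv\|_s+\|v\|_s).\tag{3}$$
Since $GU_\rho=-U_{\rho'}$, iteration shows that $U_\rho:\mathcal H^s\to\mathcal H^{s+k}$ is bounded for all $s$ and $k$. Its norm is $O(\|\rho\|_{C^k})$ for $\rho$ supported in a fixed interval. So $U_\rho$ has a smooth kernel, it is trace class, and $\tau$ is a real distribution.

Fix $\alpha\in i(0,\infty)$. The reader may take $\alpha=i$ until Section 6. Let $\kappa$ be a smooth cutoff, equal to $1$ near $0$ and supported below the injectivity radius of $\Sigma$. For $z=(y,\eta)$ and $x=\exp_yv$, define the Gaussian
$$f_z(x)=\kappa(|v|)\Big(1+\frac\alpha2\,v\cdot\partial_\eta H(z)\Big)\exp\Big(i\eta\cdot v+\frac{i\alpha}2H(z)|v|^2\Big),$$
using orthonormal coordinates on $T_y\Sigma$. Let $w_z(t,x)$ solve
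$$\Box w_z=0,\qquad w_z|_{t=0}=2f_z,\qquad\partial_tw_z|_{t=0}=L_1f_z.\tag{4}$$

**Lemma 1.** *With $dz$ the symplectic volume,*
$$\langle\tau,\rho\rangle=(2\pi)^{-d}\int_{T^*\Sigma}\Big(\int\rho(t)\,w_z(t,y)\,dt\Big)dz.$$

*Proof.* Write $U(t)$ as a $2\times2$ matrix. Then $U_{11}(t)f$ is the solution with Cauchy data $(f,0)$. The function $U_{22}(t)f$ is the time derivative of the solution with data $(0,f)$, so it is the solution with data $(f,L_1f)$. Hence $w_z=(U_{11}+U_{22})f_z$. It therefore suffices to show that every operator $K$ with smooth kernel satisfies
$$\operatorname{Tr}K=(2\pi)^{-d}\int(Kf_z)(y)\,dz.\tag{5}$$

Fix $y$. Let $E_\alpha$ be the exponential factor in $f_z$, and put $F_\alpha=(1+\frac\alpha2v\cdot\partial_\eta H)E_\alpha$. Then $(Kf_z)(y)=\int k(v)F_\alpha\,dv$, where $k\in C_c^\infty(T_y\Sigma)$ and $k(0)=K(y,y)$. Direct differentiation gives
$$\partial_\alpha F_\alpha=\tfrac12\operatorname{div}_\eta(HE_\alpha v).$$
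By (N), the integrals of $F_\alpha$, $\partial_\alpha F_\alpha$ and $HE_\alpha v$ against $k$ decay rapidly in $\eta$, locally uniformly in $\alpha\in i[0,\infty)$. Near $\eta=0$ the first two are bounded and the third is $O(|\eta|)$. By the divergence theorem, $\int\!\big(\int kF_\alpha\,dv\big)d\eta$ is independent of $\alpha$. At $\alpha=0$ it equals $(2\pi)^dk(0)$, by Fourier inversion. Integrating over $y$ gives (5). ∎

The inversion formula used here is a variant of a classical one from the theory of the FBI transform; compare [H, §9.6].

## 3. Gaussian beams

The construction in this section is classical [Ra]. We include the proof.

Call a complex matrix *admissible* if it is symmetric with positive definite imaginary part. For a real symplectic matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and an admissible $\Gamma_0$, put
$$Y=A+B\Gamma_0,\qquad\Xi=C+D\Gamma_0,\qquad\Gamma=\Xi Y^{-1}.\tag{6}$$
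Symplecticity gives $Y^{\mathsf T}\Xi=\Xi^{\mathsf T}Y$ and $Y^*\Xi-\Xi^*Y=2i\operatorname{Im}\Gamma_0$. So $Y$ is indeed invertible, and $\Gamma$ is admissible.

Let $J$ be a compact interval containing $0$ in its interior. For $z\in S$, let $(q^\pm_t,p^\pm_t)$ be the trajectory of $H_\pm$ starting at $z$.

**Lemma 2.** *There are smooth functions $\varphi^\pm$ and $a_j^\pm$ of $(t,x,z)\in J\times\Sigma\times S$, and asymptotic sums $a^\pm\sim\sum_{j\ge0}(ir)^{-j}a_j^\pm$, such that for $r\ge1$*
$$w_{rz}=a^+e^{ir\varphi^+}+a^-e^{ir\varphi^-}+O(r^{-\infty})\quad\text{in }C^\infty(J\times\Sigma),\tag{7}$$
*uniformly in $z$. They have the following properties.*

*(i) $\operatorname{Im}\varphi^\pm\ge c\operatorname{dist}(x,q_t^\pm)^2$ for some $c>0$, and $\partial_t\varphi^\pm=-H_\pm(z)$ at $x=q_t^\pm$.*

*(ii) In coordinates along the ray $q_t=q_t^+$,*
$$\varphi^+=p_t\cdot(x-q_t)+\tfrac12\Gamma_t(x-q_t)\cdot(x-q_t)+O(|x-q_t|^3).$$
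*Here $\Gamma_0$ is admissible, and $Y_t,\Gamma_t$ are given by (6) for the Jacobian matrix of $\Phi^t$ at $z$.*

*(iii) $a_0^+(0,y)=1$, and $a_0^+(t,q_t)^2\,|p_t|\sqrt{\det h(q_t)}\,\det Y_t$ is independent of $t$.*

*Proof.* Write $f_{rz}=be^{ir\psi}$, where $\psi=\eta\cdot v+\frac\alpha2|v|^2$ and $b(y)=1$. The Hessian $\Gamma_0$ of $\psi$ at $y$ is admissible in any chart. Let $\equiv$ denote equality of Taylor series in $x$ at $q_t^\pm$, for each $t$. We drop the superscripts $\pm$ where possible. We have
$$e^{-ir\varphi}\Box(ae^{ir\varphi})=r^2g^{-1}(d\varphi,d\varphi)\,a-ir\,\mathcal Ta+\Box a,\qquad\mathcal Ta=2\,da(\nabla\varphi)+a\operatorname{div}\nabla\varphi.$$
In view of (1), we solve
$$\partial_t\varphi+H_\pm(x,\partial_x\varphi)\equiv0,\qquad\varphi|_{t=0}\equiv\psi,\qquad\mathcal Ta_j\equiv\Box a_{j-1}\quad(a_{-1}=0).\tag{8}$$
The functions $H_\pm$ and $|\xi|$ are analytic in $\xi$ near real $\xi\ne0$, so complex arguments make sense.

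*The phases.* Write $H$ for $H_\pm$ in this step. Put $x=q_t+u$ and $\varphi=\sum_{k\ge1}\varphi_k(t,u)$, with $\varphi_k$ homogeneous of degree $k$ in $u$. Take $\varphi_1=p_t\cdot u$ and $\varphi_2=\frac12\Gamma_tu\cdot u$. The first equation of (8) becomes
$$\sum_k\dot\varphi_k-\dot q_t\cdot\partial_u\varphi+H(q_t+u,\partial_u\varphi)\equiv0.$$
In degree $0$ this is Euler's identity. In degree $k\ge1$, the term $\varphi_{k+1}$ drops out because $\dot q_t=H_\xi$. Degree $1$ is then $\dot p_t=-H_x$. Degree $2$ is
$$\dot\Gamma+H_{xx}+H_{x\xi}\Gamma+\Gamma H_{\xi x}+\Gamma H_{\xi\xi}\Gamma=0.$$
This is solved by (6), because the linearised flow satisfies
$$\dot Y=H_{\xi x}Y+H_{\xi\xi}\Xi,\qquad\dot\Xi=-H_{xx}Y-H_{x\xi}\Xi.$$
Each degree $k\ge3$ is an inhomogeneous linear ODE for $\varphi_k$, given the lower terms. So the series exists for as long as the ray stays in the chart, and $\Gamma_t$ stays admissible. The equation and admissibility are independent of the chart. By uniqueness for ODEs, the series continues over all of $J$ and depends smoothly on $z$.

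*The amplitudes.* Differentiating (1) gives
$$\nabla\varphi\equiv\pm N^{-1}|\partial_x\varphi|\,(\partial_t+X),\qquad X=\partial_\xi H_\pm(x,\partial_x\varphi)\cdot\partial_x.\tag{9}$$
This field is nonzero and tangent to the ray along the ray. So the degree $k$ part of $\mathcal Ta_j\equiv\Box a_{j-1}$ is a linear ODE for the degree $k$ part of $a_j$, given $a_{j-1}$ and the lower parts of $a_j$.

The initial conditions (4) require that, at $t=0$,
$$\sum_\pm a^\pm\equiv2b,\qquad\sum_\pm\big(ir\,(\partial_t\varphi^\pm)\,a^\pm+\partial_ta^\pm\big)\equiv2ir(\beta\cdot\partial_x\psi)\,b+L_1b.$$
Order by order in $ir$, this is a $2\times2$ linear system for $a_j^\pm|_{t=0}$, whose right side is known once $a^\pm_{j-1}$ is. Its determinant is $\partial_t\varphi^--\partial_t\varphi^+\equiv2N|\partial_x\psi|$, which is nonzero at $y$. Thus all $a_j^\pm$ are determined. Since $\partial_t\varphi^++\partial_t\varphi^-\equiv2\beta\cdot\partial_x\psi$ at $t=0$, the solution for $j=0$ is $a_0^\pm|_{t=0}\equiv b$.

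For (iii), note that $\operatorname{div}(a_0^2\nabla\varphi)=a_0\mathcal Ta_0\equiv0$. By (9) and $\sqrt{|\det g|}=N\sqrt{\det h}$, the function $\varrho=a_0^2|\partial_x\varphi|\sqrt{\det h}$ satisfies
$$\partial_t\varrho+\partial_i(\varrho X^i)\equiv0.$$
On the ray, $\partial_iX^i=\operatorname{tr}(H_{\xi x}+H_{\xi\xi}\Gamma)=\operatorname{tr}(\dot YY^{-1})$. So $\varrho\det Y$ is constant there.

*The remainder.* By Borel's lemma, choose smooth functions with these Taylor series, and choose asymptotic sums $a^\pm$. Outside a thin tube around the ray, interpolate $\varphi^\pm$ to the constant $i$. Then (i) holds on all of $\Sigma$.

If $F\equiv0$, then $Fe^{ir\varphi}$ is $O(r^{-\infty})$ with all derivatives, since $s^{2k}e^{-crs^2}=O(r^{-k})$. The same bound holds near $y$ at $t=0$ for
$$e^{ir\varphi}-e^{ir\psi}=ir(\varphi-\psi)\int_0^1e^{ir(\theta\varphi+(1-\theta)\psi)}d\theta.$$
So $\sum_\pm a^\pm e^{ir\varphi^\pm}$ satisfies (4), with $rz$ in place of $z$, up to errors $O(r^{-\infty})$ in $C^\infty$. Now (E) and Duhamel's formula give (7). ∎

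## 4. One oscillatory integral

Let $\rho$ be real and supported in the interior of $J$, and put $I(\lambda)=\langle\tau,\rho(t)e^{i\lambda t}\rangle$. Since $\tau$ is real, $I(-\lambda)=\overline{I(\lambda)}$. Therefore
$$\rho(t)\tau(t)=2\operatorname{Re}\frac1{2\pi}\int_0^\infty e^{-i\lambda t}I(\lambda)\,d\lambda.\tag{10}$$
An error $O(\lambda^{-\infty})$ in $I$ contributes a smooth function to (10).

Extend $\varphi=\varphi^+$ and $a_j=a_j^+$ to $z\in T^*\Sigma\setminus0$, homogeneously of degrees $1$ and $-j$. Define
$$\Psi(t,z)=t+\varphi(t,y;z),\qquad z=(y,\eta).$$

**Lemma 3.** *Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $1$. As $\lambda\to+\infty$,*
$$I(\lambda)\sim\Big(\frac\lambda{2\pi}\Big)^d\sum_{j\ge0}(i\lambda)^{-j}\iint\rho(t)\,\chi(H(z))\,a_j(t,y;z)\,e^{i\lambda\Psi(t,z)}\,dt\,dz.$$

*Proof.* In Lemma 1, write the integration variable as $rz$ with $z\in S$. Integration by parts in $t$ shows that the region $r\le1$ and the remainder in (7) contribute $O(\lambda^{-\infty})$. The remaining $t$-integrals are
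$$\int\rho\,a^\pm e^{i(\lambda+r)f}dt,\qquad f=(1-\theta)t+\theta\varphi^\pm(t,y;z),\qquad\theta=\frac r{\lambda+r}.$$
Let $\theta$ range over $[0,1]$. If $\operatorname{Im}f=0$, then $\theta=0$ or $y=q_t^\pm$, by Lemma 2(i). In both cases $\partial_tf=1-\theta-\theta H_\pm(z)$. Since $H_-(z)<0$ and $H_+(z)=1$, this vanishes only for the sign $+$ and $\theta=\frac12$.

By (N) and compactness, the minus integral is $O((\lambda+r)^{-\infty})$. So is the plus integral multiplied by $1-\chi(r/\lambda)$. In what is left, rescale $r$ by $\lambda$ and expand $a^+$. ∎

The imaginary part of $\Psi$ is positive unless $y=q_t$. Near a point where $y=q_t$, use one chart for both and put $\delta=y-q_t$. By Lemma 2(ii),
$$\Psi=t+p_t\cdot\delta+\tfrac12\Gamma_t\delta\cdot\delta+O(|\delta|^3).$$
Since $H$ is homogeneous of degree one, $\Phi^t$ preserves $\xi\cdot dx$ and $p_t\cdot\dot q_t=H$. As forms in $(t,z)$, this says $p_t\cdot dq_t=\eta\cdot dy+H\,dt$. Hence
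$$\boxed{\,d\Psi=(1-H)\,dt+(p_t-\eta)\cdot dy+\delta\cdot(dp_t+\Gamma_t\,d\delta)+O(|\delta|^2).\,}\tag{11}$$
So the set where $\operatorname{Im}\Psi=0$ and $d\Psi=0$ is
$$\mathcal C=\{(t,z):H(z)=1,\ \Phi^tz=z\}.$$

**Proof of (a).** The first two assertions were proved in Section 2. The projection of $\mathcal C$ to the $t$-axis is $\{0\}\cup\mathcal P$, which is closed because $S$ is compact. If $\operatorname{supp}\rho$ misses it, then $I(\lambda)=O(\lambda^{-\infty})$ by Lemma 3 and (N). So $\rho\tau$ is smooth. ∎

## 5. Nondegenerate orbits

The Poincaré determinant and the index both come from the following lemma. It is a form of the known relation between metaplectic characters and the Conley–Zehnder index; compare [M, GL].

**Lemma 4.** *Consider a path of real symplectic $2k\times2k$ matrices from $I$ to $P$, with $\det(I-P)\ne0$ and index $m$. Let $\Gamma_0$ be admissible, and define $Y,\Gamma$ from $P$ by (6). With $(q,p)=P(y,\eta)$, put*
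$$Q(y,\eta)=\tfrac12\big[(p-\eta)\cdot y+(y-q)\cdot p+\Gamma(y-q)\cdot(y-q)\big].$$
*Then*
$$dQ=(p-\eta)\cdot dy+(y-q)\cdot\big(dp+\Gamma\,d(y-q)\big).\tag{12}$$
*The form $Q$ is nondegenerate and, with the square root continued along the path from the value $1$,*
$$(\det Y)^{-1/2}\,\mathcal G(Q)=e^{-i\pi m/2}\,|\det(I-P)|^{-1/2}.$$

*Proof.* Since $P$ is symplectic, $p\cdot dq-q\cdot dp=\eta\cdot dy-y\cdot d\eta$. This gives (12). Symplecticity also gives
$$(D-\Gamma B)^{\mathsf T}Y=D^{\mathsf T}(A+B\Gamma_0)-B^{\mathsf T}(C+D\Gamma_0)=I.$$
So (12) says that
$$\begin{pmatrix}\partial_yQ\\\partial_\eta Q\end{pmatrix}=\begin{pmatrix}I&*\\0&Y^{-1}\end{pmatrix}\begin{pmatrix}0&I\\-I&0\end{pmatrix}(P-I)\begin{pmatrix}y\\\eta\end{pmatrix}.$$
Hence $\det Q''=\det(I-P)/\det Y$. Also $\operatorname{Im}Q\ge0$, since $\Gamma$ is admissible. It follows that the number
$$\epsilon=(\det Y)^{-1/2}\,\mathcal G(Q)\,|\det(I-P)|^{1/2}$$
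satisfies $\epsilon^2=(-1)^k$. It depends continuously on $\Gamma_0$ and on the path, so it is constant under deformations that keep $\det(I-P)\ne0$.

Deform $\Gamma_0$ linearly to $iI$. Then prolong the path, as in the definition of the index, to a diagonal matrix $\operatorname{diag}(s_1,\dots,s_k,s_1^{-1},\dots,s_k^{-1})$. Now $Y=A+iB$ along the path, so by that definition $(\det Y)^{-1/2}$ has argument $-\pi m/2$ at the end. At the end we also have
$$Q=\sum_j\Big(\omega_j\eta_jy_j+\frac i2\omega_j^2y_j^2\Big),\qquad\omega_j=\frac{1-s_j}{s_j}\ne0.$$
By (2), $\mathcal G(Q)>0$. Hence $\epsilon=e^{-i\pi m/2}$. ∎

**Proof of (b).** Choose cutoffs with small disjoint supports, each equal to $1$ near one of the circles $\{T\}\times\gamma$. Take $\rho=1$ near $T$. By compactness, if $\operatorname{supp}\rho$ is small enough, the cutoffs sum to $1$ near the part of $\mathcal C$ over $\operatorname{supp}\rho$. By (N), $I=\sum_\gamma I_\gamma+O(\lambda^{-\infty})$, where $I_\gamma$ is the expansion of Lemma 3 with the corresponding cutoff inserted. Fix $\gamma$.

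*Coordinates.* Parametrise $\gamma$ by the flow as $z_s=(y_s,\eta_s)$, with $s\in\mathbb R/T^\#_\gamma\mathbb Z$. Since $\eta_s\cdot\dot y_s=1$ and $\Sigma$ is orientable, the hyperplanes $\ker\eta_s$ form an orientable bundle over this circle. It therefore has a periodic frame $e_2(s),\dots,e_d(s)$. The map
$$(x_1,x')\mapsto\exp_{y_{x_1}}\Big(\sum_{j\ge2}x_je_j(x_1)\Big)$$
is a local diffeomorphism near $x'=0$. Its cotangent lift sends $((s,0),(1,0))$ to $z_s$ and is injective on this circle. So it gives canonical coordinates near $\gamma$, even if the projected curve crosses itself.

Along $\gamma$, the Hamilton field is $\partial_{x_1}$, so $dH=d\xi_1$. The radial field $\xi\cdot\partial_\xi$ is $\partial_{\xi_1}$ there. The flow preserves both fields, and hence their symplectic complement, which is spanned by $\partial_{x'},\partial_{\xi'}$. Therefore
$$d\Phi^t(z_s)=I_2\oplus P_t,$$
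with $P_t$ acting on $(x',\xi')$. The endpoint $P_T$ represents $P_\gamma$, and the path $P_t$ has index $m_\gamma$.

Let $\Gamma'_t$ be the $x'x'$ block of $\Gamma_t$. By this splitting, $Y_t$ has the form $\left(\begin{smallmatrix}1&0\\ *&Y'_t\end{smallmatrix}\right)$. Taking the $x'x'$ block of $\Gamma_tY_t=\Xi_t$ shows that $Y_t'$ and $\Gamma_t'$ are given by (6) for $P_t$ and the admissible matrix $\Gamma_0'$. Since $\Phi^Tz_s=z_s$, Lemma 2(iii) gives
$$a_0(T,y_s;z_s)=(\det Y'_T)^{-1/2},\tag{13}$$
with the root continued along the path.

*Stationary phase.* Fix $s$ and write
$$t=T+\tilde t,\qquad y=(s,y'),\qquad\eta=(1+\sigma,\eta'),\qquad(q',p')=P_T(y',\eta').$$
To first order in the $2d$ variables $(\tilde t,\sigma,y',\eta')$,
$$H=1+\sigma,\qquad p_t=(1+\sigma,p'),\qquad\delta=(-\tilde t,\;y'-q').$$
By (11), the quadratic part of $\Psi$ in these variables has differential
$$-\sigma\,d\tilde t-\tilde t\,d\sigma+(p'-\eta')\cdot dy'+(y'-q')\cdot dp'+\delta\cdot\Gamma_T\,d\delta.$$
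So this quadratic part has the form $-\sigma\tilde t+R(\tilde t,y',\eta')$. By (12), $R(0,\cdot)$ is the form $Q$ of Lemma 4 for $P_T$ and $\Gamma_0'$. By (2), the quadratic part is nondegenerate and has the same value of $\mathcal G$ as $Q$.

The critical value of $\Psi$ is $T$. Apply (S) in these $2d$ variables, uniformly in $s$, and then integrate in $s$. The factor $(2\pi/\lambda)^d$ cancels the prefactor in Lemma 3. We obtain $I_\gamma(\lambda)\sim e^{i\lambda T}\sum_jb_{\gamma,j}\lambda^{-j}$, where by (13) and Lemma 4
$$b_{\gamma,0}=\int_0^{T^\#_\gamma}(\det Y_T')^{-1/2}\,\mathcal G(Q)\,ds=\frac{e^{-i\pi m_\gamma/2}\,T^\#_\gamma}{|\det(I-P_\gamma)|^{1/2}}.$$
Choose a classical symbol $b_\gamma$ with this expansion. Then (10) gives (b). ∎

## 6. Time zero and the Weyl law

**The spectrum.** By (3) and Rellich's lemma, the generator $G=iD_Z$ has compact resolvent. So its spectrum is discrete, with finite algebraic multiplicities. Complex conjugation shows that the spectrum of $D_Z$ is invariant under $\lambda\mapsto-\bar\lambda$.

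Multiply $\Box u=0$ by $\partial_t\bar u$, integrate over $\Sigma$ against $N\,d\mathrm{vol}_h$, and take real parts. This shows that the energy
$$\mathcal E=\int_\Sigma\Big(N^{-2}|\partial_tu|^2+(h^{ij}-N^{-2}\beta^i\beta^j)\,\partial_iu\,\partial_j\bar u+V|u|^2\Big)N\,d\mathrm{vol}_h$$
is conserved. On Cauchy data $v=(v_1,v_2)$ it satisfies $\mathcal E(v)\ge c\|v\|_0^2-C\|v_1\|_{L^2}^2$ with $c>0$.

Let $v$ lie in the span of the generalised eigenvectors with $\operatorname{Im}\lambda_j>0$. Then $U(t)v\to0$ as $t\to+\infty$, so $\mathcal E(v)=0$. Hence $\|v\|_0\le C'\|v_1\|_{L^2}$, and the span is finite dimensional by Rellich's lemma. The same argument with $t\to-\infty$ applies to $\operatorname{Im}\lambda_j<0$. So only finitely many eigenvalues are nonreal.

A generalised eigenspace of $U_\rho$ with nonzero eigenvalue is finite dimensional and $U(t)$-invariant. It is therefore spanned by generalised eigenvectors of $D_Z$. Conversely, on the generalised eigenspace of $\lambda_j$, the only eigenvalue of $U_\rho$ is $\int\rho(t)e^{it\lambda_j}dt$. Lidskii's theorem now gives the absolutely convergent sum
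$$\langle\tau,\rho\rangle=\sum_j\int\rho(t)e^{it\lambda_j}dt$$
for every test function. Let $\nu$ be the counting measure of the real eigenvalues, which is even. For real even $\rho$, with $\hat\rho(\lambda)=\int\rho(t)e^{-i\lambda t}dt$, we get
$$I(\lambda)=(\hat\rho*\nu)(\lambda)+O\big((1+|\lambda|)^{-\infty}\big).\tag{14}$$

**Proof of (c).** Let $\rho$ be real and even, with $\rho(0)=1$, and let $\rho$ and $\chi$ have small supports. In Lemma 3 write the phase space variable as $(1+\sigma)z$ with $z\in S$. The symplectic volume becomes $(1+\sigma)^{d-1}d\sigma\,dz_S$, where $dz_S$ has total mass $d\operatorname{Vol}\{H\le1\}$.

By Lemma 2, $\varphi(t,y;z)=-t+O(t^2)$ and $a_0(0,y;z)=1$. So
$$\Psi=t+(1+\sigma)\varphi(t,y;z)=-\sigma t+O(t^2).$$
By (2), the critical point $(t,\sigma)=(0,0)$ is nondegenerate with $\mathcal G=1$. Apply (S) in $(t,\sigma)$ and integrate over $S$. This gives
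$$I(\lambda)\sim2\pi\sum_{j\ge0}c_j\lambda^{d-1-j},\qquad c_0=(2\pi)^{-d}\,d\operatorname{Vol}\{H\le1\}.\tag{15}$$
The $c_j$ depend on $\rho$ only through its germ at $0$. They are real by (14). Taking $\rho=1$ near $0$ and using (10) gives (c). ∎

**The odd coefficients in (15) vanish.** This is needed only to avoid a logarithm in (d) when $d=1$. For $n\ge3$, the vanishing of $c_1$ is also proved in [SZ2].

We let $\alpha$ vary. The Taylor coefficients of $\psi$ and $b$ at $y$ are real polynomials in $\alpha$. The equations (8) and the initial conditions determine recursively the Taylor coefficients of $\varphi^\pm$ and $a_j^\pm$ at $(t,x)=(0,y)$. These recursions have real coefficients, and they divide only by series whose constant terms are real, nonzero and independent of $\alpha$. So all these Taylor coefficients are real polynomials in $\alpha$. The Hessian of $\Psi$ in $(t,\sigma)$ has determinant $-1$, so the entries of its inverse are such polynomials too.

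By (S), $i^jc_j$ is therefore a real polynomial in $\alpha$. But $I(\lambda)$ does not depend on $\alpha\in i(0,\infty)$. So the polynomial is constant, and $i^jc_j$ is real. Since $c_j$ is also real, $c_j=0$ for odd $j$.

**Proof of (d).** Only the counting formula remains. Take $\rho$ to be the convolution square of a nonnegative even bump function with small support, normalised so that $\rho(0)=1$. Then $k=\hat\rho/2\pi$ is an even nonnegative Schwartz function with $k(0)>0$ and $\int k=1$. By (14), (15) and $c_1=0$,
$$(k*\nu)(\lambda)=c_0\lambda^{d-1}+O(\lambda^{d-3})\qquad(\lambda\to+\infty).$$
Since $k$ is bounded below near $0$ and $\nu$ is even, it follows that $\nu([x,x+1])=O((1+|x|)^{d-1})$. For every $l$, the function $\mathbf 1_{[0,\lambda]}-k*\mathbf 1_{[0,\lambda]}$ is bounded at $x$ by $C_l\big((1+|x|)^{-l}+(1+|x-\lambda|)^{-l}\big)$. Integrating it against $\nu$ gives
$$\nu([0,\lambda])=\int_0^\lambda(k*\nu)(x)\,dx+O(\lambda^{d-1})=\frac{c_0}d\,\lambda^d+O(\lambda^{d-1}).\qquad∎$$
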